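\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}

\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Flag algebras and iterated extremal constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the extremal construction of a problem is iterated, flag algebra computations usually miss the answer by a small margin. We prove a dichotomy which explains this. Either the smallest possible computation is already sharp, or the computation on $N$ vertices is off by at least an inverse polynomial in $N$, for every $N$. The second case occurs for the inducibility of the $5$-cycle and of the tournament $C_3^+$.

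For the triangle case of the Caccetta--H\"aggkvist conjecture, the conjecture $\pi(K_4^-)=2/7$, and the Erd\H{o}s--S\'os conjecture on bipartite links, we prove more. None of them has a sum of squares proof of any size, even if one may assume that all degrees are equal and may also divide by sums of squares.
\end{abstract}

\section{Introduction}

Many problems in extremal combinatorics ask how often a fixed structure $H$ can appear in a large member $G$ of a given class. Let $i(H,G)$ be the fraction of the $|H|$-sets of vertices of $G$ which induce $H$. The limit of the maximum of $i(H,G)$ is the \emph{inducibility} $i(H)$ of Pippenger and Golumbic~\cite{PG} if $G$ is unrestricted. It is the \emph{Tur\'an density} $\pi(F)$ if $H$ is an edge and $G$ is $F$-free. The main general tool for these problems is Razborov's flag algebra method~\cite{Raz}. For each $N$ it produces an upper bound $u_N$ from a semidefinite program on $N$-vertex structures, and these bounds converge to the true value. Many exact results were obtained by finding an $N$ for which $u_N$ equals the value of a construction.

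This rarely happens if the construction is iterated, i.e.\ if it contains a smaller copy of itself. Burke, Lidick\'y, Pfender and Phillips~\cite{BLPP} determined the inducibility of the tournament $C_3^+$, a directed triangle together with a source. It equals $0.157500667\ldots$, while their computation on $8$ vertices gives the bound $0.157500672$. Most of their paper is spent on closing this gap, and they remark that such gaps are typical of iterated constructions. The proofs of $i(C_5)=1/26$ in~\cite{BHLP}, and of the Tur\'an density $1/4$ of the tight $5$-cycle minus an edge in~\cite{BLLP,LMP}, face the same difficulty.

Several well known open problems are of this kind. The iterated construction of Frankl and F\"uredi~\cite{FF} gives $\pi(K_4^-)\ge 2/7$, which is conjectured to be sharp, and flag algebras give $\pi(K_4^-)\le0.2871$~\cite{BT}. Further examples are the conjecture of Erd\H{o}s and S\'os on $3$-graphs with bipartite links (see~\cite{FF}), the conjecture of Mubayi and R\"odl~\cite{MR} on the tight $5$-cycle, and the triangle case of the Caccetta--H\"aggkvist conjecture~\cite{CH}. Ever larger programs can be solved~\cite{JPILY,LV}, so it is natural to ask if a large enough one would settle these problems. Falgas-Ravry and Vaughan~\cite{FRV1} gave heuristic reasons why iterated constructions should be hard for the method. On the other hand, they found sharp bounds for two small out-stars, whose extremal constructions are iterated~\cite{FRV2}.

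Rigorous limitations of the method are known for other inequalities. Hatami and Norine~\cite{HN} showed that some true inequalities between graph densities have no sum of squares proof. Blekherman, Raymond, Singh and Thomas~\cite{BRST} showed this for the Blakley--Roy inequality for odd paths, and they also excluded such a proof for a small case of Sidorenko's conjecture.

In this paper, we show that for iterated constructions a larger computation never turns a non-sharp bound into a sharp one. Our starting point is the classical fact that the lowest order part of a sum of squares is a sum of squares, which is also used in~\cite{BRST,Sch}. We apply it in a tiny copy of the construction, and make it quantitative with polynomial inequalities in the spirit of Stengle~\cite{Ste}. For three of the conjectures above, we then construct objects which beat the conjectured bound and which a much stronger version of the method cannot tell from true counterexamples. We do not decide any of these conjectures.

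\section{Results}

A \emph{structure} is an $r$-graph, an oriented graph or a tournament, with $r=2$ in the last two cases. We fix a class of \emph{admissible} structures which is closed under induced substructures. A \emph{kernel} $W$ is a probability space $\Omega$ with a measurable rule that assigns to any $r$ points the probabilities of the possible states of this $r$-set (edge, non-edge, direction of an arc). To sample a structure from $W$, choose its vertices independently from $\Omega$, and then the states of all $r$-sets independently. We call $W$ admissible if its samples are almost surely admissible, and we write $i(H,W)$ for the probability that a sample on $|H|$ vertices is isomorphic to $H$.

A \emph{type} $\sigma$ is an admissible structure on $[s]$, whose vertices are called roots. A \emph{$\sigma$-function with $t$ free vertices} is a real function $f$ on the admissible structures on $[s+t]$ extending $\sigma$, invariant under permutations of the last $t$ vertices. For $x\in\Omega^s$, let $\tau_\sigma(W,x)$ be the probability that $x$ induces $\sigma$. Let $f(W,x)$ be the expectation of $f$ when $\sigma$ is placed on $x$, and the free vertices and all other states are sampled. We call
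\[
\av{f^2}(W)=\int \tau_\sigma(W,x)f(W,x)^2\,dx
\]
a \emph{square of level} $s+2t$. Let $\Sq_N$ be the set of finite sums of squares of level at most $N$, considered as functions on admissible kernels. Squares with $t=0$ give the nonnegative combinations of densities. For $N\ge |H|$, the bound of the plain flag algebra method is
\[
u_N=\min\{u: u-i(H,\cdot)\in\Sq_N\}.
\]
For classes not closed under blow-ups, working with functions may give a smaller $u_N$ than the usual program, which only strengthens our lower bounds.

A \emph{template} $T$ is a kernel with a distinguished set of measure $\alpha\in(0,1)$, its \emph{hole}, such that the rule for an $r$-set not contained in the hole does not depend on the positions of its points inside the hole. Filling the hole with a scaled copy of a kernel $U$ gives a kernel $T[U]$. We say that $\lambda$ is the \emph{value of an iterated construction} for $H$ if there is a template $T$ such that for all admissible $U$, the kernel $T[U]$ is admissible and
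\begin{equation}\label{iter}
\lambda-i(H,T[U])=\alpha^{|H|}\big(\lambda-i(H,U)\big).
\end{equation}
Repeating the substitution $n$ times gives a template $T^n$ with a hole of measure $\alpha^n$, and $i(H,T^n[U])\to\lambda$. In particular, $u_N\ge\lambda$.

\begin{theorem}\label{dich}
Let $|H|=k\ge2$, and let $\lambda$ be the value of an iterated construction for $H$. Then either $u_k=\lambda$, or there is $\kappa>0$ such that
\[
u_N\ge\lambda+\kappa N^{-6k(k+1)}\qquad\text{for all }N\ge k.
\]
\end{theorem}

The out-stars in~\cite{FRV2} show that the first case occurs. To decide between the two cases, one has to solve a single small program, and we can often do this by hand.

\begin{theorem}\label{appl}
The second case of Theorem~\ref{dich} holds for
\begin{enumerate}
\item[(i)] the tournament $C_3^+$ and $\lambda=i(C_3^+)=\frac18(8-9\sqrt[3]{3}+3\sqrt[3]{9})$;
\item[(ii)] the graph $C_5$ and $\lambda=i(C_5)=\frac1{26}$;
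\item[(iii)] the directed path $\vec P_3$ on three vertices in oriented graphs and Thomass\'e's value $\lambda=\frac25$ (see~\cite{CLP});
\item[(iv)] every Tur\'an problem for $r$-graphs and every iterated construction with value $0<\lambda<1$. This includes $\lambda=2\sqrt3-3$ for the tight $5$-cycle and $\lambda=\frac14$ for the tight $5$-cycle minus an edge.
\end{enumerate}
\end{theorem}

In practice, the plain method is often strengthened. By symmetrization, one may assume that all vertices have the same degree and multiply this equation by arbitrary flags~\cite{Raz,JPILY}. One may also assume that the conjectured bound fails, multiply this assumption by squares, and distinguish cases. The Caccetta--H\"aggkvist problem cannot even be stated without a degree constraint. Our last theorem deals with all of these tools at once, for the following three problems. In each of them, the conjectured optimal degree $\lambda$ is attained by the iterated balanced blow-up of a pattern $P$ on $q$ vertices.
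\begin{enumerate}
\item[(A)] Oriented graphs without a directed triangle, where degree means out-degree. Here $P$ is the directed $4$-cycle and $\lambda=\frac13$.
\item[(B)] $K_4^-$-free $3$-graphs, i.e.\ those with triangle-free links. Here $P$ is the $6$-vertex $3$-graph whose links are $5$-cycles, and $\lambda=\frac27$.
\item[(C)] $3$-graphs with bipartite links. Here $P$ is the union of two edge-disjoint Fano planes on $7$ vertices, whose links are $6$-cycles (see~\cite{FRV2}), and $\lambda=\frac14$.
\end{enumerate}

In these problems, a kernel is given by the probability $W(x_1,\dots,x_r)$ of an edge, or of an arc from $x_1$ to $x_2$. Put $\deg(x)=\int W(x,y)\,dy$ with $y\in\Omega^{r-1}$, and $d(W)=\int\deg(x)\,dx$. A \emph{signed kernel} is a bounded real function $W$ on $\Omega^r$, symmetric if $r=3$, for which the $0/1$-valued kernel $1_{W\ne0}$ is admissible. All quantities above are integrals of polynomials in the values of $W$, and we define them for signed kernels by the same formulas. Note that $\tau_\sigma$ may now be negative.

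\begin{theorem}\label{fake}
In each of the problems {\rm(A)}, {\rm(B)} and {\rm(C)}, and for every $N$, there are $c>\lambda$ and a random signed kernel $W$ with finitely many outcomes such that
\begin{enumerate}
\item[(i)] in every outcome, all degrees are exactly $c$, and
\item[(ii)] $\E\,h(W)\ge0$ for all $h\in\Sq_N$.
\end{enumerate}
\end{theorem}

Thus the program on $N$ vertices stays feasible if we require all degrees to equal $c$. A \emph{degree term} is a finite sum of functions $\int\tau_\sigma(W,x)(\deg(x_1)-d(W))f(W,x)\,dx$.

\begin{corollary}\label{nocert}
In each of {\rm(A)}, {\rm(B)} and {\rm(C)}, there are no $h_1,h_2\in\bigcup_N\Sq_N$, integer $m\ge0$ and degree term $R$ such that
\begin{equation}\label{psatz}
h_1\cdot(\lambda-d)=(\lambda-d)^{2m}+h_2+R
\end{equation}
holds on all admissible kernels.
\end{corollary}

\begin{proof}
Let $W=W^+-W^-$ be a signed kernel. For small $\beta,\beta'\ge0$, the kernel $\beta W^++\beta'W^-$ is admissible. Both sides of~\eqref{psatz} are polynomials in $(\beta,\beta')$, so~\eqref{psatz} also holds for $W$. Now take expectations over the kernel from Theorem~\ref{fake}, where $h_1,h_2\in\Sq_N$. The left side is at most $0$ and the right side is positive.
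\end{proof}

The set $\bigcup_N\Sq_N$ is closed under products, and the degree terms form an ideal. So by the Positivstellensatz~\cite[Section~4.4]{BCR}, an identity~\eqref{psatz} exists whenever $d\le\lambda$ follows, as a statement about real numbers, from finitely many flag algebra inequalities, degree equations and polynomial identities between densities. Corollary~\ref{nocert} excludes all such proofs.

\section{Proof of Theorem~\ref{dich}}

\begin{claim}\label{closed}
$\Sq_N$ is a closed cone in the finite-dimensional space spanned by the $N$-vertex densities.
\end{claim}

\begin{proof}
Choose finitely many admissible kernels such that no nonzero element of the space vanishes on all of them, and let $L$ be the sum of the evaluations at these kernels. For fixed $\sigma$ and $t$, the quadratic form $f\mapsto L(\av{f^2})$ is positive semidefinite. By the Cauchy--Schwarz inequality, adding an element of its null space to $f$ does not change $\av{f^2}$. So the squares with $L=1$ form a compact set, and $\Sq_N$ is the cone over its convex hull.
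\end{proof}

Suppose that $u_k>\lambda$, and let $\Delta=\lambda-i(H,\cdot)$. By Claim~\ref{closed}, there is $\delta\in(0,1)$ such that $\Delta$ has distance at least $\delta$ from $\Sq_k$ in the supremum norm. Let $\gamma=u_N-\lambda\in[0,1]$, and write
\[
\Delta+\gamma=\sum_l\av{f_l^2},
\]
where $f_l$ has type $\sigma_l$ with $s_l$ roots and all levels are at most $N$. We will truncate this certificate inside the hole of $T^n$, which has measure $\varepsilon=\alpha^n$.

\begin{claim}\label{trunc}
If $\varepsilon\le 1/(4N^3)$, then there is $h\in\Sq_k$ such that for all admissible $U$,
\[
\Big|\sqrt{\varepsilon^k\Delta(U)+\gamma}-\sqrt{h(U)}\Big|\le C N^{3(k+1)}\varepsilon^{(k+1)/2},
\]
where $C$ depends only on $k$.
\end{claim}

\begin{proof}
For $x\in(0,1)$, let $W_x$ be the admissible kernel obtained from $T^n[U]$ by rescaling the hole to measure $x$ and its complement to measure $1-x$. We sort the placements of the roots of $f_l$ by the set $R$ of roots in the hole. Let $z$ be their positions in $U$, and let $y$ be the positions of the other roots in the complement, with its normalized measure. Then $\tau_{\sigma_l}$ is the product of $\tau_{\sigma_l[R]}(U,z)$ and a nonnegative factor depending only on $l,R,y$. Sorting the free vertices in the same way and expanding the powers of $1-x$, we get
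\[
f_l(W_x,(y,z))=\sum_{i\le N-s_l} x^i f_{l,R,y,i}(U,z),
\]
where $f_{l,R,y,i}$ is a $\sigma_l[R]$-function with $i$ free vertices which depends on neither $U$ nor $x$.

Collect these values for all $(l,R,y,z)$ with $|R|=m$ in a vector $Q_m(x)$ of the Hilbert space with measure $\tau_{\sigma_l}\,dy\,dz$. Let $\|\cdot\|$ be its norm, and let $\|\cdot\|_x$ be the norm in which the coordinates belonging to $f_l$ get the additional weight $(1-x)^{s_l-m}$. Then
\begin{equation}\label{split}
\sum_m x^m\|Q_m(x)\|_x^2=\Delta(W_x)+\gamma\le2 ,
\end{equation}
and by~\eqref{iter} this equals $\varepsilon^k\Delta(U)+\gamma$ for $x=\varepsilon$.

We use Markov's inequality in the following form. If a polynomial of degree at most $N$ has norm at most $1$ on $[0,L]$, then its coefficient of $x^i$ has norm at most $(2N^2/L)^i$. The vector-valued case follows from the scalar case by taking inner products.

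The terms with $m>k$ in~\eqref{split} add up to a polynomial of degree at most $N$, which is divisible by $x^{k+1}$ and lies between $0$ and $2$ on $[0,1]$. Its value at $\varepsilon$ is thus at most $4(2N^2\varepsilon)^{k+1}$.

Now let $m\le k$. On $[0,1/N]$, the additional weights are at least $1/4$, so $\|x^mQ_m(x)\|\le3$. Hence the coefficient of $x^i$ in $Q_m$ has norm at most $3(2N^3)^{m+i}$. Let $Q_m'$ consist of the terms of $Q_m$ with $m+2i\le k$. The first omitted index $i$ satisfies $m+i\le k+1\le m+2i$, and therefore
\[
\varepsilon^{m/2}\|Q_m(\varepsilon)-Q_m'(\varepsilon)\|\le 6(2N^3)^{k+1}\varepsilon^{(k+1)/2}.
\]
The function $h(U)=\sum_{m\le k}\varepsilon^m\|Q_m'(\varepsilon)\|_\varepsilon^2$ is a sum of integrals over $y$ of squares of level at most $k$, so $h\in\Sq_k$ by Claim~\ref{closed}. The claim follows from the triangle inequality.
\end{proof}

Choose $n$ minimal such that $\varepsilon\le1/(4N^3)$ and $CN^{3(k+1)}\varepsilon^{1/2}\le\delta/20$. Then $\varepsilon\ge\kappa_0N^{-6(k+1)}$, where $\kappa_0>0$ does not depend on $N$. If $\gamma\le\delta\varepsilon^k/2$, then Claim~\ref{trunc} gives $|\Delta+\gamma\varepsilon^{-k}-h\varepsilon^{-k}|\le\delta/4$, so $\Delta$ has distance at most $3\delta/4$ from $\Sq_k$. This contradiction shows that $\gamma>\delta\varepsilon^k/2$ and proves the theorem.\qed

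\section{Proof of Theorem~\ref{appl}}

We first check~\eqref{iter}. In (i), the template from~\cite{BLPP} consists of a hole which dominates a random tournament. In (ii) and (iii), we take the iterated balanced blow-up of $C_5$ and of the directed $4$-cycle, with one of the parts as the hole. In all three cases, a copy of $H$ has $0$, $1$ or $k$ vertices in the hole, which gives~\eqref{iter}. For the two examples in (iv), we take all triples with exactly one vertex in the hole~\cite{MR}, and the iterated blow-up of an edge. No edge has exactly two vertices in the hole and both forbidden $3$-graphs are tightly connected, so filling the hole preserves admissibility.

It remains to show that $u_k>\lambda$. In (iv), a square of level at most $r$ with $t\ge1$ has $s+t<r$, so it sees no edges and is constant. Hence $u_r=1$. In the other cases, the $k$-vertex densities are linearly independent, as one sees from weighted blow-ups of $k$-vertex structures. So any probability distribution on $k$-vertex structures defines a linear functional. If this functional is nonnegative on all squares of level at most $k$, then $u_k$ is at least the probability of $H$.

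\begin{claim}
For $\vec P_3$, we have $u_3\ge12/25$. For $C_3^+$, we have $u_4\ge0.158$.
\end{claim}

\begin{proof}
Give $\vec P_3$, the transitive triangle and the empty graph the probabilities $\frac{12}{25},\frac{12}{25},\frac1{25}$. Only squares with $s=t=1$ need to be checked. If $f$ has the values $f_+,f_-,f_0$ on out-, in- and non-neighbors, we obtain a positive multiple of
\[
12(f_+f_0+f_+f_-+f_-f_0)+12(f_+^2+f_+f_-+f_-^2)+3f_0^2=3(2f_++2f_-+f_0)^2 .
\]

For tournaments, it suffices to check squares with one free vertex $z$ and a root arc $xy$, since squares with one root are sums of these. Let $f$ have the values $f_1,f_2,f_3,f_4$ if $z$ is a common out-neighbor, if $z$ is a common in-neighbor, if $x\to z\to y$, and if $y\to z\to x$. Summing over the six arcs of each $4$-vertex tournament gives the following forms, and we choose the probabilities in the last column.
\[
\begin{array}{lll}
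\text{transitive} & f_1^2+f_2^2+f_3^2+f_1f_2+f_1f_3+f_2f_3 & 0.579\\
C_3^+ & 3f_1f_3+3f_2f_4 & 0.158\\
\text{reverse of }C_3^+ & 3f_2f_3+3f_1f_4 & 0.064\\
\text{strongly connected}\quad & f_4^2+f_1f_2+f_1f_4+f_2f_4+2f_3f_4\quad & 0.199
\end{array}
\]
In the basis $(1,-1,0,0)$, $(0,0,1,-1)$, $(1,1,1,1)$, $(1,1,-1,-1)$, the weighted sum has the matrix
\[
\frac1{500}\begin{pmatrix}190&141&0&0\\141&190&380&0\\0&380&3000&380\\0&0&380&112\end{pmatrix}.
\]
The integer matrix has leading principal minors $190$, $16219$, $21221000$ and $34728400$, so it is positive definite.
\end{proof}

\begin{claim}
For $C_5$, we have $u_5>1/26$.
\end{claim}

\begin{proof}
Suppose that $\frac1{26}-i(C_5,\cdot)\in\Sq_5$. Then all squares in this certificate vanish on the iterated blow-up $I$ of $C_5$, with parts $V_0,\dots,V_4$ in cyclic order. We call the parts at all depths blocks. The $5$-vertex graphs not obtained by substitution from smaller graphs are $C_5$, the path $P_5$, its complement, and the bull. All $5$-vertex graphs except the last three appear in $I$. So the squares with $t=0$ add up to a combination of the densities of these three graphs.

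Next consider a square with $s=3$ and $t=1$. Write $f(A)$ for the value of $f$ when the free vertex has neighborhood $A\subseteq\{1,2,3\}$. We show that
\begin{equation}\label{third}
\sum_A(-1)^{|A|}f(A)=0.
\end{equation}
As $I$ is self-complementary, we may assume that $\sigma$ is empty or a path with center $3$. We have $f(I,x)=0$ for almost all $x$ inducing $\sigma$, and $I$ is regular of degree $\frac12$. Placing all roots in a block of measure $\varepsilon\to0$ gives $f(\emptyset)+f(123)=0$. Now place $1$ and $2$ in non-adjacent parts of a block of measure $\varepsilon$ in $V_0$, and $3$ in $V_2$ or $V_1$, according to $\sigma$. Then $f(I,x)$ is affine in $\varepsilon$. Its constant term gives $f(\emptyset)+f(123)+\frac32(f(3)+f(12))=0$, so $f(3)+f(12)=0$. Its linear term gives
\begin{equation}\label{second}
f(A\cup1)+f(A\cup2)=f(A)+f(A\cup12),
\end{equation}
with $A=\emptyset$ for the empty type and $A=\{3\}$ for the path. For the empty type, permuting the roots shows that complementing a set changes the sign of $f$, so~\eqref{second} also holds for $A=\{3\}$. For the path, placing $1,3,2$ in $V_0,V_1,V_2$ gives
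\[
f(1)+f(2)+f(3)+\tfrac12\big(f(12)+f(13)+f(23)+f(123)\big)=0,
\]
which reduces to~\eqref{second} for $A=\emptyset$. The two instances of~\eqref{second} imply~\eqref{third}.

For a graph $G$ on $[5]$ and a pair $e$, let $\chi_e(G)$ be $1$ if $e$ is an edge and $-1$ otherwise. Let $F$ be $K_5$, or $K_5$ minus two adjacent edges, or $K_5$ minus two disjoint edges. Let $\chi_F$ be the average of $\prod_{e\in F'}\chi_e$ over the copies $F'$ of $F$ on $[5]$. If $h(W)$ is the expectation of $\varphi(G)$ for a sample $G$ of $W$, put $L_F(h)=\sum_G\varphi(G)\chi_F(G)$.

The functional $L_F$ vanishes on constants. It also vanishes on all squares with $t\ge1$ in our certificate. Indeed, for these $\varphi$ does not depend on the pairs between the two sets of free vertices, nor on pairs containing an unused vertex, so only copies $F'$ avoiding all these pairs contribute. This forces $s=3$ and $t=1$. Then one of the two free vertices is joined in $F'$ to all roots, so the contribution is a multiple of the sum in~\eqref{third}.

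The averages of $\chi_e\chi_{e'}$ over adjacent and over disjoint pairs $e,e'$ are $(-\frac13,\frac13)$ for $C_5$, $(-\frac15,\frac15)$ for $P_5$ and its complement, and $(-\frac1{15},-\frac15)$ for the bull. There are $12$ labeled copies of $C_5$. Let $Y$ and $Z$ be the total coefficients, in the squares with $t=0$, of the labeled copies of $P_5$ and its complement, and of the bull. The three functionals give
\[
12+Z=Y,\qquad 4+\tfrac{1}{15}Z=\tfrac15Y,\qquad 4-\tfrac15Z=\tfrac15Y.
\]
The last two equations give $Z=0$ and $Y=20$, contradicting the first.
\end{proof}

This completes the proof of Theorem~\ref{appl}.\qed

\section{Proof of Theorem~\ref{fake}}

We will give some edges deep inside the conjectured extremal construction a probability larger than $1$. At scale $\varepsilon$, this gains a multiple of $\varepsilon^{r-1}$ in the degree, but it violates the flag algebra inequalities only by $O(\varepsilon^r)$. The violation can be hidden by rarely using a generic kernel instead. We then combine many independent copies of this random choice, and adjust their sizes so that all vertices share the average gain.

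All three classes are closed under blow-ups and under deleting edges, and a blow-up of $P$ with admissible kernels inside its parts is admissible. For part sizes $v=(v_1,\dots,v_q)$, let $D_i(v)$ be the degree of a vertex in part $i$ of the blow-up of $P$. So $D_i(v)=v_{i+1}$ in (A), and $D_i(v)=2\sum_{\{i,i',i''\}\in P}v_{i'}v_{i''}$ in (B) and (C). In the last two cases, every pair is in exactly two edges of $P$. Let $D=D_i(\frac1q,\dots,\frac1q)$.

The iterated blow-up $I$ of $P$ lives on $[q]^{\mathbb N}$. A \emph{block of depth} $n$ is a set of points sharing their first $n$ digits. An \emph{edge of depth} $n$ consists of $r$ points in such a block whose next digits form an edge of $P$. All degrees in $I$ equal $\sum_{n\ge0}Dq^{-n(r-1)}=\lambda$.

Fix $N$. The integer $N'\ge N$, specified in Claim~\ref{poly}, depends only on $N$ and $P$. For a $\sigma$-function $f$, let $\|f\|$ be its largest absolute value. For $0<\theta\le1$ and $n\ge1$, let $U_*$ be the signed kernel obtained from $I$ by giving all edges of depth $n$ the value $1+\theta$. Put
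\[
\varepsilon=q^{-n},\qquad g=\theta D\varepsilon^{r-1}.
\]
All degrees in $U_*$ equal $\lambda+g$.

\begin{claim}\label{over}
There is $C_1=C_1(N,P)$ such that for all $\sigma$-functions $f$ with at most $N$ roots and $N'$ free vertices, we have in $U_*$
\[
\int_{\tau_\sigma<0}|\tau_\sigma|f^2\le C_1\theta\int|\tau_\sigma|f^2+C_1\varepsilon^r\|f\|^2 .
\]
\end{claim}

\begin{proof}
We have $|\tau_\sigma|=O(1)$, and $|f(U_*,x)|=O(\|f\|)$. In this proof, all blocks have depth $n$. The placements $x$ with more than $r$ roots in one block, or with $r$ roots in each of two blocks, have measure $O(\varepsilon^r)$. They contribute $O(\varepsilon^r\|f\|^2)$.

In every other placement with $\tau_\sigma<0$, exactly one block contains a set $R$ of $r$ roots, these roots form an edge of depth $n$ which is missing in $\sigma$, and $\tau_\sigma=-\theta$. Obtain $x'$ from $x$ by moving the roots in $R$ to random points of the same block, conditioned on spanning no edge of $I$. This condition has probability at least $\frac13$. The move does not affect any $r$-set with a point outside the block. Hence $\tau_\sigma(U_*,x')=1$, and $f$ changes only through free vertices inside the block. So
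\[
f(U_*,x)^2\le2f(U_*,x')^2+O(\varepsilon^2\|f\|^2).
\]
For fixed $R$, the placements $x$ in question have measure at most $\varepsilon^{r-1}$, and the resulting measure of $x'$ has density at most $3$. They thus contribute at most $6\theta\int|\tau_\sigma|f^2+O(\varepsilon^{r+1}\|f\|^2)$. Now sum over $R$.
\end{proof}

Let $M=q^j$, and call the blocks of depth $j$ \emph{cells}. For a vector $y$ indexed by the cells, let $y^{(\ell)}_m$ be the mean of $y$ over the block of depth $\ell$ containing the cell $m$. For $b\in[0,2]^M$, put
\[
B_m=\sum_{\ell=0}^j2^{\ell-j}b^{(\ell)}_m,\qquad\text{so that}\quad b_m\le B_m\le4 .
\]
If $\sum_m\xi_m=0$, let $\delta_m(\xi)$ be the degree in cell $m$ of $I$ after rescaling every cell $m'$ to measure $(1+\xi_{m'})/M$. The next claim raises the degrees in the cells with $b_m\ge1$, at a cost which is shared by all cells.

\begin{claim}\label{weights}
There is $a=a(P)\in(0,1)$ such that for every $j$ there is a linear map $b\mapsto\xi$ with $\sum_m\xi_m=0$ and the following properties for all $b\in[0,2]^M$. We have $|\xi_m|\le B_m/16$, $\xi^{(1)}_m=O(2^{-j})$, and
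\[
\big|M^{r-1}(\delta_m(\xi)-\lambda)-a(B_m-B^{(0)})\big|\le aB_m/4 .
\]
\end{claim}

\begin{proof}
The function $\delta_m$ is a polynomial of degree $r-1$ with $\delta_m(0)=\lambda$. Consider a vector $\xi$ which is constant on blocks of depth $\ell+1$ and has mean zero on blocks of depth $\ell$. The linear part of $\delta$ maps it to $q^{-\ell(r-1)}J\xi$, where $J$ acts on digit $\ell+1$ as the linear part of
\[
\xi\longmapsto\Big(D_i\big(\tfrac{1+\xi}{q}\big)+\lambda\big(\tfrac{1+\xi_i}{q}\big)^{r-1}\Big)_{i\in[q]} .
\]
On vectors with sum zero, $(J\xi)_i=\frac14(\xi_{i+1}+\frac13\xi_i)$ in (A), and $J\xi=(2\lambda-4)q^{-2}\xi$ in (B) and (C). So $J$ is invertible on these vectors, and we may define
\[
\xi=a\sum_{\ell=0}^{j-1}q^{-(j-\ell)(r-1)}J^{-1}\big(B^{(\ell+1)}-B^{(\ell)}\big).
\]
The linear part of $\delta_m(\xi)$ is then $aM^{1-r}(B_m-B^{(0)})$.

We have $B^{(\ell)}_m\le B_m+2b^{(\ell)}_m\le3\cdot2^{j-\ell}B_m$. On the block of depth $\ell$ containing $m$, we also have $0\le B^{(\ell+1)}\le qB^{(\ell)}_m$. As $2q^{1-r}\le\frac12$, summing a geometric series shows that everywhere on this block,
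\[
|\xi^{(\ell+1)}|=O\big(a(2q^{1-r})^{j-\ell}B_m\big).
\]
In particular, $\xi_m=O(aB_m)$ and $\xi^{(1)}_m=O(2^{-j})$. For $r=3$, the quadratic part of $\delta_m(\xi)$ is
\[
O\Big(\sum_{\ell=0}^{j} q^{-2\ell}a^2(4q^{-4})^{j-\ell}B_m^2\Big)=O(a^2B_mM^{-2}).
\]
All implied constants depend only on $P$, so the claim holds for small $a$.
\end{proof}

\begin{claim}\label{noise}
There are $\kappa>0$ and $0/1$-valued admissible kernels $U_1,\dots,U_L$ with all degrees within $a/16$ of $\lambda$, such that
\[
\frac1L\sum_{l=1}^L\av{f^2}(U_l)\ge\kappa\|f\|^2
\]
for all $\sigma$-functions $f$ with at most $N$ roots and $N'$ free vertices.
\end{claim}

\begin{proof}
In this proof, $U$ ranges over $0/1$-valued admissible kernels. Turn $I$ into a template $T$ whose hole is a block of measure $\alpha\le a/16$. All kernels $T[U]$ satisfy the degree condition. By compactness, it suffices to show that $f=0$ whenever $\av{f^2}(T[U])=0$ for all $U$.

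Call two $\sigma$-functions equivalent if they agree in every $U$ at almost all placements inducing $\sigma$. Let $f'$ be equivalent to $f$, with the smallest possible number $t$ of free vertices. Placing the roots in the hole gives
\[
0=f'(T[U],z)=\alpha^tf'(U,z)+f''(U,z),
\]
where $f''$ has $t-1$ free vertices, and $f''=0$ if $t=0$. By minimality, $t=0$ and $f'=0$.

Now let $F$ be in the domain of $f$. Let $U$ be a blow-up of $F$, and place the roots in their own parts. Then $f(U,z)$ is a homogeneous polynomial in the part sizes which vanishes identically. The product of the sizes of the $N'$ free parts has coefficient $N'!\,f(F)$, so $f(F)=0$.
\end{proof}

We can now define the random kernel. Let $p=K\varepsilon^r$. The parameters are chosen in the following order: $\theta$ is small, $K$ is large, $n$ is so large that $g\le a/8$ and $p/g$ is small, and finally $j$ is large.

Every cell $m$ independently receives a \emph{label} $(b_m,U^m)$. With probability $1-p$, the label is $(0,U_*)$. Otherwise, $b_m$ is uniform in $\{1,1+\frac1{N'},\dots,2\}$, and $U^m$ is independently uniform in $\{U_1,\dots,U_L\}$. Let $W_0$ be obtained from $I$ by filling each cell $m$ with $U^m$ and rescaling it to measure $(1+\xi_m)/M$, with $\xi$ from Claim~\ref{weights}. Put
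\[
c=\lambda+\tfrac12gM^{1-r},\qquad e(x)=M^{r-1}\big(\deg_{W_0}(x)-c\big).
\]
For $x$ in cell $m$, we have
\begin{equation}\label{eform}
e(x)=M^{r-1}(\delta_m(\xi)-\lambda)+(1+\xi_m)^{r-1}\big(\deg_{U^m}(x)-\lambda\big)-\tfrac12g .
\end{equation}
The middle term differs from $g$ by at most $aB_m/4$. For $b_m=0$, this follows from $|\xi_m|\le B_m/16$. For $b_m\ge1$, the difference is at most $a/8+g\le a/4$. Hence
\begin{equation}\label{ebound}
\big|e(x)-\tfrac12g+aB^{(0)}-aB_m\big|\le\tfrac12aB_m .
\end{equation}

It remains to remove the excess $e$. For a function $\varphi$, let $W$ be obtained from $W_0$ by changing the value of every edge of depth $0$ from $1$ to
\[
1-M^{-1}\varphi(x_1)\quad\text{if }r=2,\qquad 1-M^{-2}\big(\varphi(x_1)+\varphi(x_2)+\varphi(x_3)\big)\quad\text{if }r=3,
\]
where $x_1$ is the tail if $r=2$. Let $V_1,\dots,V_q$ be the blocks of depth $1$, with measures $v_i=\frac1q+O(2^{-j})$. Let $\mathcal G$ be the event that $b^{(1)}_m\le4p$ for all $m$.

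\begin{claim}\label{reg}
We can choose $\varphi$ such that all degrees in $W$ equal $c$. We always have $|\varphi|=O(1)$, and on $\mathcal G$ we have $\varphi(x)=\Theta(g+B_m)$ for $x$ in cell $m$. The implied constants are positive and depend only on $P$.
\end{claim}

\begin{proof}
For $x\in V_i$, put $\varphi(x)=(e(x)-\beta_i)/D_i(v)$. If $r=2$, then $\beta=0$ makes all degrees equal to $c$. If $r=3$, then the degree of $x$ drops by $M^{-2}$ times
\[
D_i(v)\varphi(x)+\sum_{i'}\partial_{i'}D_i(v)\int_{V_{i'}}\varphi .
\]
Let $\bar e_i$ be the mean of $e$ on $V_i$, and let $\Gamma_{ii'}=v_{i'}\partial_{i'}D_i(v)/D_{i'}(v)$. The expression above equals $e(x)$ if $(\mathrm{Id}+\Gamma)\beta=\Gamma\bar e$. Up to $O(2^{-j})$, the matrix $\Gamma$ has entries $0$ on the diagonal and $\frac2{q-1}$ elsewhere. The eigenvalues of the limit of $\mathrm{Id}+\Gamma$ are $3$ and $1-\frac2{q-1}>0$, so there is a unique solution $\beta$, and it is bounded.

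On $\mathcal G$, we have $B^{(0)},B^{(1)}\le8p$. By~\eqref{ebound}, $\bar e_i=\frac12g+O(p)$, and thus $\beta_i=\frac13g+O(p+2^{-j})$ if $r=3$. Since $p+2^{-j}$ is small compared to $g$, the claim follows from~\eqref{ebound} for both values of $r$.
\end{proof}

This proves part (i) of the theorem. For part (ii), fix a square $\av{f^2}$ of level at most $N$ with type $\sigma$, and fix the cells of its roots. It suffices to show that these root placements make a nonnegative contribution to $\E\av{f^2}(W)$. For a cell $m$ containing roots, let $\sigma_m$ be the type induced on them, and let $z_m$ be their positions in $U^m$.

\begin{claim}\label{poly}
There are $N'$ and a function $Z$ of the labels such that $Q=Z\cdot f(W,x)$ has the following properties. Here $N'$, and positive upper and lower bounds for $Z$, depend only on $N$ and $P$.
\begin{enumerate}
\item[(a)] If the labels and root positions of the root cells are fixed, then $Q$ is a sum of functions which each depend on at most $N'$ of the other labels.
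\item[(b)] If everything except the label and root positions of one root cell $m$ is fixed, then $Q=\sum_{i=0}^{N'}b_m^if_i(U^m,z_m)$ whenever $\tau_{\sigma_m}(U^m,z_m)\ne0$. Here the $f_i$ are $\sigma_m$-functions with $N'$ free vertices which do not depend on the label of $m$.
\end{enumerate}
\end{claim}

\begin{proof}
The measures of the cells are affine in $b$. By~\eqref{eform} and Cramer's rule, there is a polynomial $Z_0$ in $v$, bounded above and below by positive constants, such that for $x$ in a given cell $m$, $Z_0\varphi(x)$ is a polynomial in $b$, in $\deg_{U^m}(x)$ and in the numbers $d(U^{m'})$. The degrees of these polynomials depend only on $P$. Let $Z=Z_0^{N^3}$.

Expand $f(W,x)$ according to the cells of the free vertices and the states of the $r$-sets. Each term is a product of at most $N$ cell measures, times an integral of a product of at most $N^3$ factors. Each factor is constant, or affine in values of $\varphi$, or the weight of a state in some $U^m$. After multiplying by $Z$ and expanding, every term involves a bounded number of labels and has bounded degree in $b$. This gives (a). For (b), write each factor $\deg_{U^m}$ or $d(U^m)$ as an integral over at most $r$ new free vertices in $U^m$. Then add unused free vertices until there are $N'$ of them, and symmetrize.
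\end{proof}

Let $\nu$ be the positive measure on labels and root positions given by the distribution of the labels times $\prod_m|\tau_{\sigma_m}(U^m,z_m)|\,dz_m$. Let $S$ be the sign of $\prod_m\tau_{\sigma_m}(U^m,z_m)$.

An $r$-set of roots which is neither inside a cell nor an edge of depth $0$ contributes a factor $0$ or $1$ to $\tau_\sigma(W,x)$, determined by the cells of the roots. If one of these factors is $0$, or if $\sigma$ reverses an arc of depth $0$, there is nothing to prove. Otherwise, the contribution to $\E\av{f^2}(W)$ is a power of $M$ times
\[
\int S\,\Psi\,Q^2\,d\nu .
\]
Here $\Psi$ is the product of $Z^{-2}$, a factor $1+\xi_m$ for each root, a factor $1+O(M^{1-r})$ for each edge of depth $0$ present in $\sigma$, and a factor $\varphi(x_1)$ or $\varphi(x_1)+\varphi(x_2)+\varphi(x_3)$ for each edge of depth $0$ missing in $\sigma$.

Let $A$ be the product of the factors of the last kind, with $\varphi(x)$ replaced by $g+B_m$ for $x$ in cell $m$. Then $A$ depends only on $b$, is nondecreasing in every $b_m$, and is at least $g^{N^3}$. By Claim~\ref{reg}, there are $c_1,c_2>0$ depending only on $N$ and $P$ such that
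\[
c_1A\le\Psi\le c_2A\ \text{ on }\mathcal G,\qquad A,|\Psi|\le c_2\ \text{ everywhere}.
\]
Put $\eta=c_1/(2N(c_1+c_2))$ and $X=\int AQ^2\,d\nu$.

\begin{claim}\label{neg}
For suitable $\theta$ and $K$, we have $\int_{S<0}AQ^2\,d\nu\le N\eta X$.
\end{claim}

\begin{proof}
It suffices to show for each root cell $m$ that the set where $\tau_{\sigma_m}<0$ contributes at most $\eta X$. Fix everything except the label and root positions of $m$, and write $Q$ as in Claim~\ref{poly}(b). Let $A_0$ be the value of $A$ at $b_m=0$. A negative sign only occurs for the label $(0,U_*)$, where $Q=f_0$. By Claim~\ref{over}, its contribution is at most
\[
C_1\theta\,(1-p)A_0\int|\tau_{\sigma_m}|f_0^2+C_1\varepsilon^rA_0\|f_0\|^2 .
\]
If $\theta\le\eta/C_1$, the first term is at most $\eta$ times the total contribution of the label $(0,U_*)$.

For the other labels, $A\ge A_0$. By Claim~\ref{noise}, they contribute at least $pA_0\kappa$ times the average of $\|\sum_ib^if_i\|^2$ over the $N'+1$ possible values $b\in[1,2]$. By Lagrange interpolation, this average is at least $\kappa'\|f_0\|^2$, where $\kappa'=\kappa'(N')>0$. So if $K\ge C_1/(\eta\kappa\kappa')$, the second term is at most $\eta$ times their contribution.
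\end{proof}

\begin{claim}\label{bad}
As $j\to\infty$, we have $\int_{\mathcal G^c}Q^2\,d\nu=o(1)X$, uniformly in $f$ and in the cells of the roots.
\end{claim}

\begin{proof}
Fix the labels and root positions of the root cells. Since $\E b_m\le2p$, Chebyshev's inequality shows that $\mathcal G$ fails with conditional probability $o(1)$. We use hypercontractivity~\cite[Chapter~10]{OD}: if $Q$ is a sum of functions of at most $N'$ out of a family of independent variables, and all outcomes of these variables have probability at least $\mu$, then $\E Q^4\le C(\mu,N')(\E Q^2)^2$. This applies by Claim~\ref{poly}(a), with $\mu$ independent of $j$. The Cauchy--Schwarz inequality now gives $\E(1_{\mathcal G^c}Q^2)=o(1)\E Q^2$. Integrate over the root cells, and use that $A\ge g^{N^3}$, where $g$ does not depend on $j$.
\end{proof}

By Claims~\ref{neg} and~\ref{bad},
\[
\int S\,\Psi\,Q^2\,d\nu\ge\big(c_1-(c_1+c_2)N\eta-o(1)\big)X=\big(\tfrac12c_1-o(1)\big)X\ge0
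\]
for large $j$, for all squares of level at most $N$ and all choices of root cells simultaneously. This proves part (ii), and with it the theorem.\qed

\section{Discussion}

Our results limit flag algebra certificates that stand on their own. They do not limit proofs which start from a non-sharp bound, find the top level of the construction by stability arguments, and then use that the parts are again extremal. The proofs in~\cite{BHLP,BLPP,LMP} follow this plan, and Theorem~\ref{appl} shows that no plain computation can replace them.

Theorem~\ref{fake} does not cover additional structure on the host, such as an optimal partition, or division by rooted expressions. More importantly, it does not cover induction. The bound $0.3465$ of Hladk\'y, Kr\'al' and Norin~\cite{HKN} for problem (A) uses inequalities obtained by applying the statement itself to smaller sets of vertices. Some ingredient beyond degree constraints and sums of squares is necessary to reach $\frac13$. For Tur\'an problems there is a natural candidate: in an extremal $3$-graph with density $d$, every set of vertices defined by a choice of roots has density at most $d$. This is a polynomial constraint which can be added to the program.

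\begin{problem}
Is the flag algebra method with these hereditary constraints sharp at a finite level for $\pi(K_4^-)$? Is its analogue sharp for $i(C_5)$ or $i(C_3^+)$?
\end{problem}

Finally, Theorem~\ref{dich} applies to the iterated blow-up of every graph $H$ which is not obtained by substitution from smaller graphs. In particular, it applies to all cycles in the conjecture of Pippenger and Golumbic~\cite{PG}. Among these, we have only decided the case of $C_5$.

\begin{problem}
Is there a graph $H$ on $k\ge5$ vertices with $u_k=k!/(k^k-k)$?
\end{problem}

\begin{thebibliography}{99}\small

\bibitem{BT} R. Baber and J. Talbot. Hypergraphs do jump. \emph{Combin. Probab. Comput.} 20 (2011), 161--171.

\bibitem{BHLP} J. Balogh, P. Hu, B. Lidick\'y and F. Pfender. Maximum density of induced 5-cycle is achieved by an iterated blow-up of 5-cycle. \emph{European J. Combin.} 52 (2016), 47--58.

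\bibitem{BRST} G. Blekherman, A. Raymond, M. Singh and R. R. Thomas. Simple graph density inequalities with no sum of squares proofs. \emph{Combinatorica} 40 (2020), 455--471.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{BLLP} L. Bodn\'ar, J. Le\'on, X. Liu and O. Pikhurko. The Tur\'an density of the tight 5-cycle minus one edge. arXiv:2412.21011.

\bibitem{BLPP} D. Burke, B. Lidick\'y, F. Pfender and M. Phillips. Inducibility of 4-vertex tournaments. arXiv:2103.07047.

\bibitem{CH} L. Caccetta and R. H\"aggkvist. On minimal digraphs with given girth. \emph{Congr. Numer.} 21 (1978), 181--187.

\bibitem{CLP} I. Choi, B. Lidick\'y and F. Pfender. Inducibility of directed paths. \emph{Discrete Math.} 343 (2020), 112015.

\bibitem{FRV1} V. Falgas-Ravry and E. R. Vaughan. On applications of Razborov's flag algebra calculus to extremal 3-graph theory. arXiv:1110.1623.

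\bibitem{FRV2} V. Falgas-Ravry and E. R. Vaughan. Tur\'an $H$-densities for 3-graphs. arXiv:1201.4326.

\bibitem{FF} P. Frankl and Z. F\"uredi. An exact result for 3-graphs. \emph{Discrete Math.} 50 (1984), 323--328.

\bibitem{HN} H. Hatami and S. Norine. Undecidability of linear inequalities in graph homomorphism densities. \emph{J. Amer. Math. Soc.} 24 (2011), 547--565.

\bibitem{HKN} J. Hladk\'y, D. Kr\'al' and S. Norin. Counting flags in triangle-free digraphs. \emph{Combinatorica} 37 (2017), 49--76.

\bibitem{JPILY} G. Jeong, S. Park, S. Im, J. Lee and H. Yang. A new upper bound for the Tur\'an density of the tetrahedron. arXiv:2609.27495.

\bibitem{LMP} B. Lidick\'y, C. Mattes and F. Pfender. The hypergraph Tur\'an densities of tight cycles minus an edge. arXiv:2409.14257.

\bibitem{LV} B. Lidick\'y and J. Volec. Solving large SDPs from flag algebra problems. arXiv:2610.33850.

\bibitem{MR} D. Mubayi and V. R\"odl. On the Tur\'an number of triple systems. \emph{J. Combin. Theory Ser. A} 100 (2002), 136--152.

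\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{PG} N. Pippenger and M. C. Golumbic. The inducibility of graphs. \emph{J. Combin. Theory Ser. B} 19 (1975), 189--203.

\bibitem{Raz} A. A. Razborov. Flag algebras. \emph{J. Symbolic Logic} 72 (2007), 1239--1282.

\bibitem{Sch} C. Scheiderer. Sums of squares of regular functions on real algebraic varieties. \emph{Trans. Amer. Math. Soc.} 352 (2000), 1039--1069.

\bibitem{Ste} G. Stengle. Complexity estimates for the Schm\"udgen Positivstellensatz. \emph{J. Complexity} 12 (1996), 167--174.

\end{thebibliography}

\end{document}
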